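\documentclass[12pt]{article}
\usepackage[textwidth=460pt,textheight=630pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Is inhomogeneous expansion blind\\ to the spatial curvature?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vigneron and Poulin found that, in a bi-connection theory whose reference curvature is set by topology, homogeneous and isotropic universes obey the flat Friedmann laws whatever their curvature. We determine what remains of this property with no symmetry and no weak field approximation. First, for the geometries $\mS^3$, $\mR\times\mS^2$ and $\mE^3$, every Cauchy slice obeys an exact averaged Friedmann law in which curvature never acts against expansion. Second, in these geometries, every later slice has a point expanding at least as fast as a flat comparison model. This bound is sharp. Under the dominant energy condition and for $\Lambda\geq0$, it excludes recollapse and bounds the age of the universe from below. Finally, both properties fail on every closed manifold of the five other Thurston geometries, including the hyperbolic one, where we construct dust solutions that turn around. The nonlinear theory is therefore blind to curvature, in this sense, if and only if the reference Ricci tensor is non-negative.
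\end{abstract}

\section{Introduction}

In Ref.~\cite{VP}, Vigneron and Poulin studied the cosmology of the bi-connection theory of \cite{V}, also called topo-GR. They showed that a Friedmann--Lema\^itre--Robertson--Walker (FLRW) solution satisfies $3H^2=\kappa\rho+\Lambda$ for any sign of the spatial curvature, and that the same law holds on average in the non-relativistic limit. This was later applied to curved inflation \cite{VL}. Vigneron and Barzegar \cite{VB} then treated non-tilted, locally homogeneous solutions in all eight Thurston geometries, and excluded recollapse except for Bianchi~II models without rotational symmetry. All these results rely on homogeneity or on an approximation, which leaves a natural question: \textit{does expansion still ignore the curvature when the universe is strongly inhomogeneous?}

This paper answers that question. Even on a torus, gravitational waves add to the expansion rate, so the property to look for is an inequality. We establish three results:
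\begin{enumerate}
\item For the geometries $\mS^3$, $\mR\times\mS^2$ and $\mE^3$, any slice of any solution satisfies $3\av{H^2}_u\geq\kappa\av{\rho}_u+\Lambda+\av{\sigma^2}_u$, for a canonical positive weight $u$. This follows from an identity whose remainder has a definite sign (Sec.~\ref{sec:slice}).
\item In the same geometries, the expansion cannot slow down everywhere faster than the flat equation $\dot H+3H^2=\Lambda+\kappa(\rho-p)/2$ allows. The solutions of \cite{VP} saturate this bound (Sec.~\ref{sec:evol}).
\item In the five remaining geometries both statements are false, on every closed manifold (Sec.~\ref{sec:neg}).
\end{enumerate}
The first two results contain the spherical FLRW law of \cite{VP} as an equality case. They also remove homogeneity and the absence of tilt from the no-recollapse theorem of \cite{VB}. The third shows that this removal is impossible in the other geometries.

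The closest results in general relativity are those of Barrow and Tipler \cite{BT} and of Kleban and Senatore \cite{KS}. They exclude maximal slices, and bound the largest expansion rate on a slice, when the topology admits no metric of positive scalar curvature. This condition rules out $\mS^3$ and $\mR\times\mS^2$. To reach these cases we adapt the arguments of Llarull \cite{Ll}, Listing \cite{Li}, Li, Su and Wang \cite{LSW}, and Schoen and Yau \cite{SY}. Result (ii) is a Lorentzian counterpart of Gromov's band width inequality, and its derivation is modelled on the $\mu$-bubble method \cite{Gr,Ra}. To our knowledge, it is new even for general relativity on a torus. We conclude in Sec.~\ref{sec:concl}.

\section{The bi-connection theory of \cite{V}}
\label{sec:theory}

Let $\Sigma$ be a closed connected 3-manifold modelled on a Thurston geometry, with Thurston metric $\bar h$ and Ricci tensor $r\coloneqq{\rm Ric}(\bar h)$. The spacetime $\CM$ carries a globally hyperbolic metric $g$ and a reference connection. The latter is the product connection in some identification $\CM\simeq\mR\times\Sigma$. Denoting by $\varphi:\CM\to\Sigma$ the projection in this identification, the reference Ricci tensor is
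\begin{equation}
\bar R_{\mu\nu}=(\varphi^*r)_{\mu\nu}.
\end{equation}
The field equations, which have the form of Rosen's \cite{Ro}, are
\begin{align}
&R_{\mu\nu}-\bar R_{\mu\nu}=\kappa\left(T_{\mu\nu}-\tfrac12T^\alpha{}_\alpha\, g_{\mu\nu}\right)+\Lambda g_{\mu\nu},\label{eq:field}\\
&g^{\mu\nu}\left(\nabla_\mu\bar R_{\nu\alpha}-\tfrac12\nabla_\alpha\bar R_{\mu\nu}\right)=0.\label{eq:bico}
\end{align}
All fields are smooth. We assume no alignment between $\varphi$, $g$ and the matter. The geometries fall into two classes:
\begin{itemize}
\item $r\geq0$ for $\mS^3$, $\mR\times\mS^2$ and $\mE^3$;
\item $r$ has a negative direction for $\mH^3$, $\mR\times\mH^2$, Nil, Sol and $\widetilde{\rm SL}_2(\mR)$.
\end{itemize}

A \textit{slice} $S$ is a smooth spacelike Cauchy hypersurface. The inclusion $S\to\CM$ and the map $\varphi$ are homotopy equivalences. Hence $S$ is closed and $\varphi|_S:S\to\Sigma$ is a homotopy equivalence. This is the only property of $\varphi$ used in Secs.~\ref{sec:slice} and \ref{sec:evol}.

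We denote by $n$ the future unit normal of $S$ and by $h$ its metric, with connection $D$, Laplacian $\Delta$ and scalar curvature $\CR$. The expansion tensor is $Hh_{ij}+\sigma_{ij}$, with $\sigma_{ij}$ traceless and $\sigma^2\coloneqq\sigma_{ij}\sigma^{ij}/2$. For any observer $n$, i.e.\ any future unit timelike vector, we set
\begin{equation}
\rho\coloneqq T_{\mu\nu}n^\mu n^\nu,\qquad p\coloneqq\tfrac13T_{\mu\nu}(g^{\mu\nu}+n^\mu n^\nu),\qquad \mu(n)\coloneqq\Lambda+\tfrac\kappa2(\rho-p).
\end{equation}
Curvature enters the dynamics through its departure from the reference,
\begin{equation}
W\coloneqq\CR-h^{ij}\bar R_{ij}.
\end{equation}
Indeed, with $\bar R_{nn}\coloneqq\bar R_{\mu\nu}n^\mu n^\nu$, the Gauss equation and \eqref{eq:field} give
\begin{equation}
3H^2=\kappa\rho+\Lambda+\sigma^2+\tfrac12\bar R_{nn}-\tfrac12W.\label{eq:ham}
\end{equation}
If $S$ is displaced with normal speed $N$, the Raychaudhuri equation reads
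\begin{equation}
3\,\delta H=\Delta N-\left[3H^2+2\sigma^2+\bar R_{nn}+\tfrac\kappa2(\rho+3p)-\Lambda\right]N.\label{eq:ray}
\end{equation}
Eliminating $2\sigma^2+\bar R_{nn}$ with \eqref{eq:ham}, we get
\begin{equation}
3\,\delta H=\Delta N-\left[W+9H^2-3\mu(n)\right]N.\label{eq:var}
\end{equation}
The solutions of \cite{VP} have $W=\sigma=\bar R_{nn}=0$. On a general slice, $W$ takes both signs.

\section{Expansion law on an arbitrary slice}
\label{sec:slice}

\subsection{Derivation}
\label{sec:der1}

Let $\lambda$ be the lowest eigenvalue of $-8\Delta+W$ on $S$, and $u$ its positive eigenfunction:
\begin{equation}
-8\Delta u+Wu=\lambda u.\label{eq:eig}
\end{equation}
Under $h\to\omega^4h$ at fixed $\varphi$, the trace $h^{ij}\bar R_{ij}$ is multiplied by $\omega^{-4}$, so that
\begin{equation}
W\to\omega^{-5}\left(-8\Delta\omega+W\omega\right).\label{eq:conf}
\end{equation}
The sign of $\lambda$ is therefore conformally invariant, and the metric $u^4h$ has departure $\lambda u^{-4}$. We now assume $r\geq0$ and show that \textit{no metric on $S$ has $W>0$ everywhere}, which gives $\lambda\leq0$. For this we may replace $\Sigma$ and $S$ by corresponding finite covers.

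\paragraph{Geometry $\mS^3$.} We take $\Sigma={\rm SU}(2)$ with the unit round metric, so that $r=2\bar h$ and $\varphi|_S$ has degree $\pm1$. The orientable 3-manifold $S$ is spin. Let $\theta\coloneqq\varphi^{-1}\dd\varphi$, and let $\mathcal D_s$ be the Dirac operator of $(S,h)$ twisted by the connection $\dd+s\theta$ on the trivial $\mathbb C^2$ bundle. The spectral flow of $\mathcal D_s$ over $s\in[0,1]$ equals the degree of $\varphi|_S$, up to sign (\cite[Thm.~2.8]{Get}, \cite[Sec.~3.2]{LSW}). Hence $\mathcal D_s\psi=0$ for some $s$ and some $\psi\neq0$.

The curvature of the twisting connection is $\mathcal F(X,Y)=-s(1-s)[\theta(X),\theta(Y)]$. At each point, choose an orthonormal basis $e_i$ of $TS$ whose images under $\dd\varphi$ are orthogonal, with lengths $\ell_i$. The $\theta(e_i)$ are then orthogonal imaginary quaternions, and for $i\neq j$
\begin{equation}
\|\mathcal F(e_i,e_j)\|=2s(1-s)\ell_i\ell_j\leq\tfrac12\ell_i\ell_j.
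\end{equation}
The Lichnerowicz formula is $\mathcal D_s^2=\nabla^*\nabla+\CR/4+\sum_{i<j}e_ie_j\otimes\mathcal F(e_i,e_j)$. Since $h^{ij}\bar R_{ij}=2\sum_i\ell_i^2$, it gives
\begin{align}
0&\geq\int_S4|\nabla\psi|^2+\Big(\CR-2\sum_{i<j}\ell_i\ell_j\Big)|\psi|^2\nonumber\\
&=\int_S4|\nabla\psi|^2+\Big(W+\sum_{i<j}(\ell_i-\ell_j)^2\Big)|\psi|^2.\label{eq:dirac}
\end{align}
Thus $W$ cannot be positive everywhere.

\paragraph{Geometry $\mR\times\mS^2$.} We take for $\Sigma$ the quotient of $\mR\times\mS^2$ by a translation composed with a rotation. The tensor $r$ is the unit metric of the $\mS^2$ factor. The area form $\eta$ of that factor is a closed form on $\Sigma$, with periods $4\pi\mathbb Z$. Since $\varphi|_S$ is a homotopy equivalence, $\varphi^*\eta$ has periods $4\pi\mathbb Z$ on $S$.

Minimise the area in an integral homology class of period $4\pi$. The minimiser is a union, with multiplicities, of smooth closed oriented stable minimal surfaces \cite{Fe}. One component $Y$ has $|\int_Y\varphi^*\eta|\geq4\pi$. As in \cite{SY}, the stability inequality with a constant test function, the Gauss equation and the Gauss--Bonnet theorem give
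\begin{equation}
\int_Y\CR\leq4\pi\chi(Y)\leq8\pi.
\end{equation}
For an orthonormal basis $e_1,e_2$ of $TY$ we also have $h^{ij}\bar R_{ij}\geq\bar R(e_1,e_1)+\bar R(e_2,e_2)\geq2|\varphi^*\eta(e_1,e_2)|$. Therefore $\int_Yh^{ij}\bar R_{ij}\geq8\pi$, and $\int_YW\leq0$.

\paragraph{Geometry $\mE^3$.} We take $\Sigma$ to be a torus. Then $W=\CR$, and a closed orientable 3-manifold with fundamental group $\mathbb Z^3$ has no metric of positive scalar curvature \cite{SY}.

\paragraph{Equality.} Suppose that $\lambda=0$, so that $h'\coloneqq u^4h$ has $W=0$. We use Bourguignon's deformation argument \cite{KW}. The lowest eigenvalue is simple, hence differentiable in the metric, and we have just shown that it is maximal at $h'$. Its eigenfunction there is constant. Its variation along $\delta h_{ij}=k_{ij}$ is thus the volume average of $\delta W$, which equals that of $-({\rm Ric}(h')_{ij}-\bar R_{ij})k^{ij}$. This must vanish for all $k$, so
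\begin{equation}
{\rm Ric}(h')=(\varphi|_S)^*r.\label{eq:rigid}
\end{equation}
Conversely, \eqref{eq:rigid} implies $W=0$ for $h'$, and then $\lambda=0$ in its whole conformal class.

For $\mS^3$ we can say more. Applied to $h'$, Eq.~\eqref{eq:dirac} forces $\nabla\psi=0$. Then $\psi$ vanishes nowhere, and $\ell_1=\ell_2=\ell_3\eqqcolon\ell$. Equation~\eqref{eq:rigid} becomes ${\rm Ric}(h')=2\ell^2h'$, so $\ell$ is constant by Schur's lemma. It is non-zero because the degree is. Hence $\varphi|_S$ is a homothety from $h'$ to $\bar h$.

\subsection{Where does the sign come from?}

The topological term is the energy-momentum tensor of a sigma model $\varphi$ with target metric $r$. For $\mS^3$ this is a texture, whose energy density is known to scale like a curvature term \cite{Da,KT}. In the bi-connection theory its strength is such that the two cancel in FLRW solutions. One might hope to defeat the cancellation by placing the curvature in one region and the texture in another. Equation~\eqref{eq:dirac} shows that this cannot make $W$ positive everywhere, because the texture has non-zero degree. When $r$ has a negative direction, gradients of $\varphi$ carry negative energy and this protection is lost, as Sec.~\ref{sec:neg} will confirm.

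\subsection{Curvature never opposes the averaged expansion}

Let $\av{f}_u\coloneqq\int_Sfu\big/\!\int_Su$. Integrating \eqref{eq:eig} gives $\av{W}_u=\lambda$. Averaging \eqref{eq:ham} then yields our first result.

\begin{result}\label{res:1}
For the geometries $\mS^3$, $\mR\times\mS^2$ and $\mE^3$, every slice of every solution has $\lambda\leq0$, and
\begin{equation}
3\av{H^2}_u=\kappa\av{\rho}_u+\Lambda+\av{\sigma^2}_u+\tfrac12\av{\bar R_{nn}}_u+\tfrac12|\lambda|.\label{eq:law}
\end{equation}
The last three terms are non-negative. We have $\lambda=0$ if and only if $h$ is conformal to a metric satisfying \eqref{eq:rigid}. For $\mS^3$, this means that $\varphi|_S$ is a conformal diffeomorphism onto the round reference manifold.
\end{result}

No energy condition is needed. If $\kappa\rho+\Lambda>0$, Eq.~\eqref{eq:law} forbids a slice with $H\equiv0$, whatever the distribution of matter.

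\begin{remark}
There is also a law for the ordinary volume average $\av{\cdot}$. Define $\Phi$ by $4\Delta\Phi=W-\av W$. Then $(-8\Delta+W)e^{\Phi/2}=(\av W-2|D\Phi|^2)e^{\Phi/2}$. Integrating against $u$ and using \eqref{eq:ham}, we get
\begin{equation}
3\av{H^2}=\kappa\av{\rho}+\Lambda+\av{\sigma^2}+\tfrac12\av{\bar R_{nn}}+\tfrac12|\lambda|-\av{|D\Phi|^2}_{ue^{\Phi/2}}.\label{eq:vol}
\end{equation}
On a slice of constant $H$, the source of $\Delta\Phi$ is half the fluctuation of $\kappa\rho+\sigma^2+\bar R_{nn}/2$, so $\Phi$ generalises the Newtonian potential. Apart from $\kappa\av\rho+\Lambda$, the only term that can be negative is thus a binding energy, which is equally present on a torus. Equation~\eqref{eq:vol} is an exact relativistic counterpart of the Newtonian law in \cite[App.~A]{VP}.
\end{remark}

\section{Evolution between two slices}
\label{sec:evol}

Result~\ref{res:1} bounds $H^2$. It does not by itself control the sign of $H$, nor how fast $H$ can decrease. We now address both points, still for $r\geq0$.

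\subsection{Derivation}

Let $S_0$ and $S_1$ be two slices with $S_1$ in the chronological future of $S_0$, and let $\Omega$ be the compact region between them. For $x\in\Omega$, let $t(x)$ be the largest proper time along causal curves from $S_0$ to $x$. We set $t_1\coloneqq\max_{S_1}t$, so that $0\leq t\leq t_1$ on $\Omega$.

Consider a smooth function $F$ on $\Omega$ such that
\begin{equation}
H>F\ \text{ on }S_0,\qquad H<F\ \text{ on }S_1.\label{eq:barrier}
\end{equation}
We use two theorems of Gerhardt, which need no field equation or energy condition. His mean curvature is $-3H$ in our notation.
\begin{itemize}
\item \textit{Existence} (\cite{Ge83}, \cite[Thm.~2.2]{Ge00}). Under \eqref{eq:barrier}, $\Omega$ contains a slice with $H=F$.
\item \textit{Gradient estimate} (\cite[Thm.~4.1]{Ge83}; see also \cite{Ba}). All such slices are uniformly spacelike.
\end{itemize}
By elliptic regularity, these slices form a compact set in every $C^k$ topology.

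\paragraph{A stable slice.} Among these slices, let $S$ minimise the 4-volume enclosed with $S_0$. It does not touch $S_0$: at a contact point, its height above $S_0$ would have a minimum, giving $F=H_S\geq H_{S_0}>F$. By \eqref{eq:var}, a normal displacement of $S$ gives $3\,\delta(H-F)=-LN$, where
\begin{equation}
L\coloneqq-\Delta+W+3\left[n^\alpha\partial_\alpha F+3F^2-\mu(n)\right].\label{eq:L}
\end{equation}
We claim that $L\geq0$, by an argument familiar from outermost trapped surfaces \cite{AM}. Otherwise $L$ has a positive eigenfunction $v$ with a negative eigenvalue. For small $\varepsilon>0$, the displacement $N=-\varepsilon v$ produces a slice $S'$ strictly between $S_0$ and $S$, on which $H<F$. The existence theorem then gives a solution between $S_0$ and $S'$. It encloses less volume than $S$, which is a contradiction.

Suppose now that $F$ also satisfies
\begin{equation}
n^\alpha\partial_\alpha F+3F^2<\mu(n)\qquad\text{for every observer $n$ in $\Omega$}.\label{eq:sub}
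\end{equation}
The bracket in \eqref{eq:L} is then negative on the compact slice $S$. So $-\Delta+W$ is positive definite, and so is $-8\Delta+W$. This contradicts Result~\ref{res:1}. Hence \textit{no function satisfies both \eqref{eq:barrier} and \eqref{eq:sub}}.

\paragraph{Choice of $F$.} Let $\hat H$ be a smooth non-increasing function on $[0,t_1]$ such that
\begin{equation}
\left(\hat H'+3\hat H^2\right)(t(x))\leq\mu(n)\qquad\text{for all $x\in\Omega$ and all observers $n$ at $x$},\label{eq:hyp}
\end{equation}
and such that $H\geq\hat H(0)$ on $S_0$. Assume, for a contradiction, that $\max_{S_1}H<\hat H(t_1)$. Set $f(s)\coloneqq\hat H(s)-\varepsilon e^{Cs}$, with $C\coloneqq1+6\max|\hat H|$. For small $\varepsilon>0$ we have
\begin{equation}
f'+3f^2-\hat H'-3\hat H^2=-\varepsilon e^{Cs}\left(C+6\hat H-3\varepsilon e^{Cs}\right)<0,\label{eq:strict}
\end{equation}
together with $f'<0$, $f(0)<\min_{S_0}H$ and $f(t_1)>\max_{S_1}H$. We extend $f$ smoothly to a slightly larger interval, keeping $f'<0$.

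Appendix~\ref{app:time} shows that for any $\delta\in(0,1)$ there is a smooth function $\tau$ on $\Omega$ with
\begin{equation}
|\tau-t|<\delta,\qquad n^\alpha\partial_\alpha\tau\geq1-\delta\quad\text{for every observer $n$}.\label{eq:tau}
\end{equation}
Take $F\coloneqq f(\tau)$. Since $t=0$ on $S_0$ and $f(t)\geq f(t_1)$ on $S_1$, condition \eqref{eq:barrier} holds for small $\delta$. Since $f'<0$,
\begin{equation}
n^\alpha\partial_\alpha F+3F^2\leq(1-\delta)f'(\tau)+3f(\tau)^2.
\end{equation}
The right-hand side does not depend on $n$, and tends uniformly to $(f'+3f^2)(t)$ as $\delta\to0$. By \eqref{eq:strict} and \eqref{eq:hyp}, condition \eqref{eq:sub} also holds for small $\delta$. This is the desired contradiction.

\subsection{The flat model decelerates the fastest}

\begin{result}\label{res:2}
Consider any solution with geometry $\mS^3$, $\mR\times\mS^2$ or $\mE^3$, and two slices $S_0$, $S_1$ as above. Let $\hat H$ be smooth, non-increasing and satisfy \eqref{eq:hyp}. Then
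\begin{equation}
\min_{S_0}H\geq\hat H(0)\quad\Longrightarrow\quad\max_{S_1}H\geq\hat H(t_1).\label{eq:comp}
\end{equation}
\end{result}

Equality in \eqref{eq:hyp} is the evolution equation of a flat FLRW model. For a perfect fluid with rest density $\rho_*$, pressure $p_*$ and Lorentz factor $\gamma$ relative to $n$,
\begin{equation}
\rho-p=\rho_*-p_*+\tfrac23(\rho_*+p_*)(\gamma^2-1).
\end{equation}
If $\rho_*+p_*\geq0$, it is thus enough to check \eqref{eq:hyp} in the rest frame. In particular, the spherical FLRW solutions of \cite{VP} with $\rho_*+p_*\geq0$ satisfy the hypotheses with $\hat H=H$, and give equality in \eqref{eq:comp}. \textit{The bound is sharp for every such equation of state.}

For example, take a dust universe which initially expands everywhere at least as fast as a flat $\Lambda$CDM model, and whose density is nowhere below that of the model at the same $t$. Then each later slice has a point expanding at least as fast as the model.

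No information on the density is needed if $\Lambda\geq0$ and $p\leq\rho$ for all observers, as is the case under the dominant energy condition. Then $\mu\geq\Lambda$. Write $H_\Lambda\coloneqq\sqrt{\Lambda/3}$ and $H_0\coloneqq\min_{S_0}H$. For $H_0>H_\Lambda$ we take the solution of $\hat H'=\Lambda-3\hat H^2$ with $\hat H(0)=H_0$. For $0<H_0\leq H_\Lambda$ we take $\hat H\equiv H_0$. Three consequences follow.
\begin{enumerate}
\item \textit{No recollapse.} If $H_0>0$, every later slice has $\max H>0$ and $\max H\geq\min(H_0,H_\Lambda)$.
\item \textit{Slowing down takes time.} If $H\leq H_1$ on $S_1$, with $H_\Lambda<H_1<H_0$, then
\begin{equation}
t_1\geq\int_{H_1}^{H_0}\frac{\dd H}{3H^2-\Lambda}.
\end{equation}
Equality holds for the spherical FLRW solution with $p_*=\rho_*$.
\item \textit{Minimal age.} If in addition the past of $S_1$ contains slices with arbitrarily large $\min H$, the supremum of the proper times along timelike curves ending on $S_1$ is at least
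\begin{equation}
\frac{1}{3H_\Lambda}\,{\rm artanh}\frac{H_\Lambda}{H_1},\qquad\text{or}\quad\frac1{3H_1}\quad\text{if }\Lambda=0.
\end{equation}
\end{enumerate}
All three fail in general relativity on $\mS^3$, where the dust FLRW model with $\Lambda=0$ reaches $H=0$ in finite time.

\begin{remark}
We call \textit{turnaround} a slice with $H>0$ everywhere followed by a slice with $H<0$ everywhere. It is also excluded if $\kappa\rho+\Lambda>0$ for all observers, whatever the pressure. Indeed, the existence theorem with $F=0$ would give a slice contradicting \eqref{eq:law}.
\end{remark}

\begin{remark}
The derivation uses only \eqref{eq:var} and $\lambda\leq0$. Result~\ref{res:2} therefore also holds in general relativity, whenever the slices admit no metric of positive scalar curvature.
\end{remark}

\section{The five remaining geometries}
\label{sec:neg}

We now assume that $r$ has a negative direction, and that $\Lambda\geq0$.

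\subsection{A slice with positive curvature departure}

Choose a chart of $\Sigma$ in which $r_{11}<0$, and a smooth function $\chi\not\equiv0$ compactly supported in it. Define
\begin{equation}
X\coloneqq k^{-1}\chi\sin(kx^1)\,\partial_1,\qquad\varphi_s(x)\coloneqq x+sX(x).
\end{equation}
For fixed $k$ and small $s$, the map $\varphi_s$ is a diffeomorphism of $\Sigma$. In this subsection, traces, derivatives and averages refer to $\bar h$. The pair $(\bar h,\varphi_s)$ has departure
\begin{equation}
W_s={\rm tr}\,r-{\rm tr}\,\varphi_s^*r=sw_1+s^2w_2+O(s^3),
\end{equation}
with
\begin{align}
w_1&=-{\rm tr}\,\mathcal L_Xr=-2D_i(r^{ij}X_j),\\
w_2&=-\bar h^{ij}r_{ab}\,\partial_iX^a\partial_jX^b+O\left(|X|^2+|X||\partial X|\right).
\end{align}
The second form of $w_1$ uses the contracted Bianchi identity, and shows that $\av{w_1}=0$. Let $\Delta\zeta=w_1$. Second order perturbation theory for the simple eigenvalue $0$ of $-8\Delta$ gives
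\begin{equation}
\lambda(s)=s^2\left[\av{w_2}-\tfrac18\av{|D\zeta|^2}\right]+O(s^3).\label{eq:second}
\end{equation}
Integration by parts and the Cauchy--Schwarz inequality give $\av{|D\zeta|^2}\leq4\av{|r\cdot X|^2}=O(k^{-2})$. On the other hand, as $k\to\infty$,
\begin{equation}
\av{w_2}\to-\tfrac12\av{\chi^2\bar h^{11}r_{11}}>0.
\end{equation}
We fix $k$ so large that the bracket in \eqref{eq:second} is positive. Then $\lambda(s)>0$ for small $s\neq0$.

By \eqref{eq:conf}, a conformal change makes $W$ positive everywhere. Pulling back by $\varphi_s^{-1}$, we obtain a metric $h_0$ which has $W>0$ with $\varphi={\rm id}$. It can be chosen arbitrarily close to $\bar h$.

The condition $W>0$ is open in $C^2$, so we may take $h_0$ real analytic. It suffices to truncate its expansion in eigentensors of the rough Laplacian of the analytic metric $\bar h$. If $\Lambda>0$, we also multiply $h_0$ by a small constant to get $W>6\Lambda$. In all cases
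\begin{equation}
\kappa\rho_0\coloneqq\tfrac12W-\Lambda>2\Lambda.\label{eq:rho0}
\end{equation}

\subsection{The corresponding solution}

In each of the five geometries, $\Sigma$ has an analytic torsion-free connection $\mathring\nabla$ for which $r$ is parallel:
\begin{itemize}
\item For $\mH^3$ and $\mR\times\mH^2$, we take the Levi-Civita connection $\bar D$ of $\bar h$.
\item For Nil and $\widetilde{\rm SL}_2(\mR)$, the tensor $r$ is non-degenerate and we take its own Levi-Civita connection.
\item For Sol, we have $\bar h=e^{2z}\dd x^2+e^{-2z}\dd y^2+\dd z^2$ and $r=-2\,\dd z^2$. We take $\mathring\nabla=\bar D+(\bar D\dd z)\otimes\partial_z$. It makes $\dd z$ parallel, and it descends to $\Sigma$ because isometries preserve $\dd z$ up to sign.
\end{itemize}
Denoting its coefficients by $\mathring\Gamma$, the left-hand side of \eqref{eq:bico} equals $r_{ab}\,\mathcal W^a\partial_\alpha\varphi^b$, where
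\begin{equation}
\mathcal W^a\coloneqq g^{\mu\nu}\left(\nabla_\mu\partial_\nu\varphi^a+\mathring\Gamma^a_{bc}(\varphi)\,\partial_\mu\varphi^b\partial_\nu\varphi^c\right).
\end{equation}
We look for a solution of the form
\begin{equation}
g=-\dd t^2+h(t),\qquad T=\rho\,\dd t^2,\qquad\rho=\rho_0\sqrt{\det h_0/\det h}.
\end{equation}
This $T$ describes comoving dust and is conserved for any $h(t)$.

Let $E_{\mu\nu}$ be the difference between the two sides of \eqref{eq:field}. The equations $E_{ij}=0$ and $\mathcal W^a=0$ form an analytic second order system, solved for $\partial_t^2h_{ij}$ and $\partial_t^2\varphi^a$. At $t=0$ we prescribe
\begin{equation}
h=h_0,\qquad\partial_th=0,\qquad\varphi={\rm id},\qquad\partial_t\varphi=0.
\end{equation}
The Cauchy--Kovalevskaya theorem gives local solutions. By uniqueness and compactness, they patch into a solution on $(-\epsilon,\epsilon)\times\Sigma$.

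It remains to check the constraints. The trace reverse of $E_{\mu\nu}$ is divergence-free, by the Bianchi identity, the conservation of $T$ and \eqref{eq:bico}. Since $E_{ij}=0$, its components are $E_{00}/2$, $E_{0i}$ and $E_{00}h_{ij}/2$. Therefore $(E_{00},E_{0i})$ solves a linear homogeneous analytic system, solved for the first time derivatives. At $t=0$, we have $E_{00}/2=W/2-\kappa\rho_0-\Lambda=0$. We also have $E_{0i}=0$, because the expansion tensor and $\bar R_{0i}$ vanish. By uniqueness, $E_{\mu\nu}=0$ everywhere.

For small $\epsilon$, the map $(t,\varphi)$ is a diffeomorphism, so it defines a reference connection of the form required in Sec.~\ref{sec:theory}. The fibres of $\varphi$ are timelike, and the level sets of $t$ are Cauchy. Finally, \eqref{eq:ray} and \eqref{eq:rho0} give, at $t=0$,
\begin{equation}
H=0,\qquad3\,\partial_tH=\Lambda-\tfrac12\kappa\rho_0<0.
\end{equation}
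Thus $H>0$ everywhere just before $t=0$, and $H<0$ everywhere just after.

\subsection{Blindness requires a non-negative reference curvature}

The solution above has $\lambda>0$ at $t=0$ and satisfies the dominant energy condition. Combining it with Results~\ref{res:1} and \ref{res:2} gives the classification.

\begin{result}\label{res:3}
Let $\Sigma$ be any closed manifold modelled on a Thurston geometry, and let $\Lambda\geq0$. The following are equivalent:
\begin{enumerate}
\item the geometry is $\mS^3$, $\mR\times\mS^2$ or $\mE^3$;
\item $\lambda\leq0$ on every slice of every solution;
\item no solution obeying the dominant energy condition has a turnaround.
\end{enumerate}
In the five other geometries, a turnaround occurs with dust of positive density. For $\Lambda=0$, the data at the turnaround can be chosen arbitrarily close to those of the static vacuum solution $-\dd t^2+\bar h$.
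\end{result}

\begin{remark}
For $\mH^3$ the situation is the reverse of that in general relativity, where a closed hyperbolic universe cannot turn around \cite{BT,KS}. There is no conflict with \cite{VP,VB}, whose homogeneity assumptions exclude the distortion $X$ of the reference map.
\end{remark}

\section{Conclusion}
\label{sec:concl}

We have extended the curvature-blind expansion law of \cite{VP} to arbitrary solutions of the bi-connection theory, in the form of sharp inequalities, and found exactly where this extension holds. In the geometries $\mS^3$ and $\mR\times\mS^2$, an inhomogeneous universe obeys the same lower bounds on its expansion as a toroidal one, both on a single slice and in time. In the five geometries whose reference Ricci tensor has a negative direction, distortions of the reference connection can stop the expansion. The symmetry between spherical and hyperbolic universes seen in FLRW solutions therefore does not survive in the nonlinear theory.

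Two limitations should be kept in mind. Result~\ref{res:2} constrains the slices that exist: it does not assert future completeness, and it allows local collapse. The solutions of Sec.~\ref{sec:neg} are local in time, and we have not determined their final fate. It would be useful to know whether the negative energy responsible for their turnaround can grow from realistic initial conditions in a hyperbolic universe.

\appendix

\section{Smoothing the proper time}
\label{app:time}

\subsection{Motivation}

The function $t$ of Sec.~\ref{sec:evol} is not differentiable where maximising geodesics from $S_0$ meet, while the stability argument needs a smooth $F$. We construct here the approximation \eqref{eq:tau}.

\subsection{Derivation}

Let $S_-$ be the slice at a small normal distance $\epsilon$ to the past of $S_0$. The Lorentzian distance from $S_-$ is a regular cosmological time function on the future of $S_-$, and is therefore locally Lipschitz \cite{AGH}. It equals $t+\epsilon$ on $\Omega$. Indeed, a causal curve spends a proper time at most $\epsilon$ in the Gaussian collar between $S_-$ and $S_0$, and normal geodesics attain this value. So $t$ extends to a Lipschitz function near $\Omega$.

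Along a future causal curve, $t$ increases by at least the elapsed proper time. At almost every point $x$, its differential thus belongs to
\begin{equation}
C_x\coloneqq\{\xi\in T_x^*\CM:\ \xi(n)\geq1\text{ for every observer $n$ at $x$}\}.
\end{equation}
This set is closed and convex. It consists of the timelike covectors of norm at least $1$ that are positive on future vectors, and it depends continuously on $x$.

Cover $\Omega$ by finitely many charts, with a partition of unity $\chi_a$. Let $t^{(a)}$ be a mollification of $t$ in the $a$-th chart, and set $\tau\coloneqq\sum_a\chi_at^{(a)}$. Then
\begin{equation}
\dd\tau=\sum_a\chi_a\,\dd t^{(a)}+\sum_a(t^{(a)}-t)\,\dd\chi_a.
\end{equation}
As the mollification scale tends to zero, $\tau\to t$ and the second sum tends to zero, uniformly on $\Omega$. The first sum at $x$ is an average of uniformly bounded covectors lying in sets $C_y$, with $y$ close to $x$. By convexity and continuity, its distance to $C_x$ tends to zero uniformly. For a small enough scale, $\dd\tau$ is therefore timelike, positive on future vectors, and of norm at least $1-\delta$. The reverse Cauchy--Schwarz inequality then gives \eqref{eq:tau}.

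\end{document}
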